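\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage,algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Pobs}{\PP^{\textnormal{obs}}}
\newcommand{\cx}{\preceq_{\textnormal{cx}}}
\newcommand{\ud}{\,\mathrm d}
\let\hat\widehat
\let\tilde\widetilde

\title{Sensitivity Analysis of Individual Treatment Effects\\ without a Sensitivity Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

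\begin{document}
\maketitle

\begin{abstract}
We determine what an observational study can say about who benefits from a treatment when no bound on confounding is assumed. The joint identified set for latent treatment probabilities and benefit is given by a single convex order inequality. The data enter it only through a \emph{canonical propensity}, a constrained regression of treatment on covariates and outcome. This yields the sharp lower bound on the share who benefit under every restriction on the distribution of treatment probabilities. We also prove a converse: among closed hypotheses on the distribution of effects, only those that constrain each unit separately always have a least confounded explanation.

We then give every treated unit a $\Gamma$-value that refers to its \emph{own} hidden bias. With high probability, simultaneously for all thresholds and all $\alpha$, at most a fraction $\alpha$ of the units above the threshold both failed to benefit and have bias below $\alpha$ times their $\Gamma$-value. This holds in finite samples for any assignment mechanism. Under i.i.d.\ sampling from any distribution, the $\Gamma$-values converge to a limit that no procedure with this guarantee can improve. Finally, one finite-sample confidence region is valid for all sensitivity models at once and asymptotically sharp for every closed one.
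\end{abstract}

\section{Introduction}

A treated patient who does unusually well may have been helped by the treatment. She may also have been selected for it because she was going to do well. Sensitivity analysis asks how strong this selection must be to account for what was seen. Building on \citet{lei2021}, \citet{jin2021} posed the question for individual treatment effects (ITEs). They attach to each unit a $\Gamma$-value, the level of the marginal sensitivity model \citep{tan2006} at which the evidence for its effect disappears.

Their answer depends on a sensitivity model in two ways. First, it is an answer for one model. Many others are in use, and each has required its own theory. Second, the parameter of that model is the largest bias anywhere in the population. If a small group is treated with certainty, the parameter is infinite and nothing is guaranteed about anyone. This paper removes both dependences.

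\subsection{Individual $\Gamma$-values}\label{subsec:intro}

Let $\pi_i$ be the true probability that unit $i$ is treated, and let $\hat o(x)$ be the odds of treatment under a working propensity model, which need not be correct. The unit's own bias is
\begin{equation}\label{eq:B}
B_i=\max\Big\{1,\ \frac{\pi_i/(1-\pi_i)}{\hat o(X_i)}\Big\}\in[1,\infty].
\end{equation}
We would like to report that either unit $i$ benefited or $B_i$ is large.

The $\Gamma$-value of \citet{jin2021} was not designed for this statement and does not support it. Take no covariates, $\PP(T=1)=1/2$ and $Y(1)=Y(0)=1-p$, so that nobody is affected. Let $p$ be uniform on $[0,1]$ among controls. Among the treated, let it have density $\alpha/(kp)$ on $[\alpha e^{-k/\alpha}/k,\ \alpha/k]$, where $k\ge1$. A treated unit has bias $\alpha/(kp)$, while its large-sample $\Gamma$-value at level $\alpha$ is at least $\alpha/p$. The bias of \emph{every} treated unit is thus overstated by the arbitrary factor $k$.

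Our procedure reports numbers $\hat\Gamma_i\ge1$ with the following property. With probability $1-\delta$, for all $\gamma$ and $\alpha$, among the treated units with $\hat\Gamma_i\ge\gamma$,
\begin{equation}\label{eq:informal}
\text{the fraction that did not benefit and have } B_i\le\alpha\hat\Gamma_i \text{ is at most }\alpha .
\end{equation}
For example, at least $90\%$ of the units with $\hat\Gamma_i\ge20$ either benefited or have a bias above $2$, whatever the biases of all other units.

\subsection{Problem setup}

Covariates $X$ lie in a Polish space $\cX$, the treatment $T$ is binary, and the potential outcomes $Y(0),Y(1)$ lie in $\RR^d$. We observe $(X,T,Y)$ with $Y=Y(T)$, and write $\Pobs$ for its law and $e(X)=\PP(T=1\mid X)$. Both arms have positive probability.

A \emph{population} is a law of $(X,U,T,Y(0),Y(1))$ under which $T$ is independent of $(Y(0),Y(1))$ given $(X,U)$. Its latent propensity is $\pi=\PP(T=1\mid X,U)$, which may equal $0$ or $1$. The population is \emph{compatible} if it induces $\Pobs$.

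The null hypothesis for a unit is that its effect $\tau=Y(1)-Y(0)$ lies in a given set $C(X)$. We assume that $\{(x,t):t\in C(x)\}$ is closed and that some Borel function $\tau_0$ has $\tau_0(x)\in C(x)$ for all $x$. Put
\[
D=\ind\{\tau\notin C(X)\}.
\]
With $C=(-\infty,0]$ in mind, we say that a unit \emph{benefits} if $D=1$. The choice $C=\{0\}$ gives the sharp null. If $C(x)$ is the complement of a prediction band for the ITE, then $\PP(D=1)$ is the coverage of the band.

\subsection{Sensitivity models}\label{subsec:models}

A \emph{sensitivity model} is any set $\cM$ of laws of $(X,\pi)$. The marginal model confines $\pi$ to an interval $[l(X),u(X)]$. Rosenbaum's model \citep{rosenbaum1987} bounds the odds ratio between units with the same $X$. The $f$-sensitivity model \citep{jin2022}, the average-case model \citep{zhang2022} and the variance-based model \citep{huang2025} bound means of convex functions of $\pi$. One may also bound quantiles of the bias, as \citet{wu2023} do in matched studies.

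For variables with values in $[0,1]$, write $\pi\cx\pi'$ if, for almost every $x$,
\[
\EE[\phi(\pi)\mid X=x]\le\EE[\phi(\pi')\mid X=x]\quad\text{for all convex }\phi .
\]
It is equivalent to require equal conditional means and the inequality for $\phi(p)=(p-c)_+$, $c\in[0,1]$. A model is \emph{monotone} if it is preserved when $\pi$ decreases in this order. All the models above are monotone, apart from the quantile restrictions.

\subsection{Related work}

Conformal sensitivity analysis is due to \citet{jin2021} and \citet{yin2021}, and \citet{ai2024} extended it to $f$-sensitivity models. In matched studies, \citet{hasegawa2017} treat average bias, \citet{wu2023} quantiles of bias, and \citet{su2022} quantiles of effects. \citet{duan2021} identify individuals with positive effects while controlling the false discovery rate.

Without confounding, sharp bounds on the share who benefit go back to \citet{makarov1982}; see also \citet{fan2010}, \citet{kallus2022} and \citet{du2026}. Under confounding, the most general analytic result we know is that of \citet{masten2025}. It covers real outcomes and interval restrictions on the latent propensity, and leaves open how models such as the variance-based one fit in. Theorem~\ref{thm:id} covers all restrictions on the law of $(X,\pi)$.

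The mathematics of the case in which \emph{nobody} benefits has close precedents. \citet{huber1973} constructed pairs of distributions that are least favorable for all divergences at once. \citet{chanxue2024} and \citet{chan2026} proved that two measures linked by a closed relation have refinements that are closest in every data-processing divergence. Proposition~\ref{prop:canon} and Corollary~\ref{cor:models}(i) are essentially that theorem in causal language. We include a short proof because we need an everywhere-defined dual solution. The new results are the joint identified set with benefit, the converse, and the inference procedures with their optimality.

Our inference borrows several ideas. Stating error control in terms of each unit's realized bias follows \citet{barber2020}. Exponential martingales give simultaneous false discovery bounds in \citet{katsevich2020}. \citet{ji2023} obtain bounds that are valid for any learned dual solution. The convex minorant in Algorithm~\ref{alg:main} is of the kind used for local false discovery rates \citep{soloff2024}, and the first inequality in Theorem~\ref{thm:sharp}(i) has the form of the numeraire property of \citet{larsson2025}.

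\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:id} solves the identification problem and proves the converse.
\item Section~\ref{sec:gamma} constructs individual $\Gamma$-values and shows that they are valid and sharp.
\item Section~\ref{sec:region} gives one confidence region for all sensitivity models.
\end{itemize}
The proofs are in Appendix~\ref{app:proofs}.

\section{Identification under arbitrary confounding}\label{sec:id}

\subsection{Warm up: the canonical propensity}

An \emph{admissible score} is a statistic
\[
S=Tf(X,Y)+(1-T)g(X,Y),
\]
where $f$ and $g$ are Borel functions with values in $[0,1]$ and
\begin{equation}\label{eq:adm}
f(x,y_1)\le g(x,y_0)\quad\text{whenever } y_1-y_0\in C(x).
\end{equation}
In words, treatment cannot raise the score of a unit that does not benefit. For $C=(-\infty,0]$, any function $f=g$ that is nondecreasing in $y$ qualifies.

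\begin{prop}\label{prop:canon}
For every $\Pobs$ there are an admissible score $\pi^*$ and a compatible population in which $D=0$ and $\pi=\pi^*$ almost surely. Moreover $\EE[T\mid X,\pi^*]=\pi^*$, and every admissible score $S$ satisfies
\begin{equation}\label{eq:pyth}
\EE(S-\pi^*)^2\le\EE(T-S)^2-\EE(T-\pi^*)^2 .
\end{equation}
\end{prop}

We call $\pi^*$ and this population \emph{canonical}. By \eqref{eq:pyth}, $\pi^*$ is the unique least squares predictor of $T$ among admissible scores. For $C=\{0\}$ it equals $\PP(T=1\mid X,Y)$. For $C=(-\infty,0]$ it is the isotonic regression of $T$ on $Y$ within levels of $X$, because the running maximum of $f$ lies between $f$ and $g$.

\subsection{The identified set}

Lower bounds on benefit depend on which units must be excused from the null. Accordingly, a \emph{flag} is a binary function $\bar D$ of $(X,U,Y(0),Y(1))$ with $\bar D\ge D$. Let $\Theta$ be the set of laws of $(X,\pi,\bar D)$ over all compatible populations and all flags. Define the effective propensity
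\[
\tilde\pi=(1-\bar D)\,\pi+\bar D\,T .
\]
Given $(X,\pi,\bar D)$, the treatment is Bernoulli$(\pi)$. Hence any law of $(X,\pi,\bar D)$ determines a law of $(X,\tilde\pi)$.

\begin{theorem}[Identified set]\label{thm:id}
A law $\nu$ on $\cX\times[0,1]\times\{0,1\}$ belongs to $\Theta$ if and only if its $X$-marginal is that of $\Pobs$ and
\begin{equation}\label{eq:master}
\pi^*\cx\tilde\pi .
\end{equation}
\end{theorem}

The theorem gives the exact trade-off between benefit and confounding: a unit that may benefit explains as much of the data as a unit whose treatment is deterministic.

For any model $\cM$, the sharp lower bound on $\PP(D=1)$ is
\begin{equation}\label{eq:kappa}
\kappa(\cM)=\inf\{\nu(\bar D=1):\ \nu\in\Theta,\ \nu_{X,\pi}\in\cM\}.
\end{equation}
Indeed, $D$ is itself a flag, and every flag dominates $D$. By Theorem~\ref{thm:id}, this is a problem about distributions on $[0,1]$, whatever the dimension of the outcome and the shape of $C$. When $C$ is the complement of a prediction band, $\kappa(\cM)$ is the exact worst-case coverage of that band.

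\begin{corollary}\label{cor:models}
(i) A monotone model contains a compatible population in which nobody benefits if and only if it contains the law of $(X,\pi^*)$.

(ii) For $0<l\le e(x)\le u<1$, put
\[
a_1=\frac{\EE[(\pi^*-u)_+\mid X=x]}{1-u},\qquad
a_0=\frac{\EE[(l-\pi^*)_+\mid X=x]}{l},\qquad
k(x;l,u)=\max\Big\{a_1+a_0,\ \frac{a_1}{u},\ \frac{a_0}{1-l}\Big\}.
\]
The model $\pi\in[l(X),u(X)]$ has $\kappa=\EE\,k(X;l(X),u(X))$. If $0<e(X)<1$, Rosenbaum's model at level $\Gamma$ has $\kappa=\EE\min k(X;l,u)$, where the minimum is over pairs $l\le e(X)\le u$ with odds ratio $\Gamma$.
\end{corollary}

\subsection{Only unit-level hypotheses have this property}

By Corollary~\ref{cor:models}(i), one population settles the hypothesis that nobody benefits for all monotone models. Could the same be true of a hypothesis about the mean or the median effect?

Let $\cH$ be a set of laws on $\RR^d$. An \emph{explanation} is a compatible population in which the law of $\tau$ belongs to $\cH$. It is \emph{least confounded} if its latent propensity is below that of every other explanation in the order $\cx$.

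\begin{theorem}[Converse]\label{thm:converse}
Let $\cH$ be nonempty and weakly closed. A least confounded explanation exists for every covariate space and every $\Pobs$ if and only if $\cH$ is the set of all laws supported on some closed set $C\subset\RR^d$.
\end{theorem}

Thus a nontrivial hypothesis on a median, or on the mean of a bounded effect, has no such explanation in general. It lets bias in one subpopulation stand in for bias in another, and sensitivity models differ in how they weigh the two.

\section{Individual $\Gamma$-values}\label{sec:gamma}

\subsection{The procedure}

Use a training fold to fit an admissible score $\hat S$ and working odds $\hat o:\cX\to[1/M,M]$, where $M\ge1$. The range is enforced by clipping and is not an assumption on the true propensity. The calibration fold has $n\ge2$ units, and $\cT$ denotes the treated ones. Put
\[
q(x,s)=\min\{1,\ \hat o(x)(1-s)/s\},\qquad q(x,0)=1,
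\]
so that $1/B_i=q(X_i,\pi_i)$. Let $J=\lceil\log_2n\rceil$ and $\Lambda=\{2^{-j}/M:1\le j\le J\}$.

\begin{algorithm}[htbp]
\caption{Individual $\Gamma$-values}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Calibration data, admissible score $\hat S$, working odds $\hat o$, constant $L>0$.
\STATE Compute $V_i=q(X_i,\hat S_i)$ for $i=1,\dots,n$.
\STATE Let $N(v)=\#\{i\in\cT:V_i\le v\}$ and
\[
A(v)=\min_{\lambda\in\Lambda}\ \frac{L-\sum_{j\notin\cT:\,V_j\le v}\log\big(1-\lambda\hat o(X_j)\big)}{\log(1+\lambda)} .
\]
\STATE Form the greatest convex minorant of $(0,0)$ and the points $(N(V_i),A(V_i))$, $i\in\cT$.
\STATE Let $s_i>0$ be its left slope at $N(V_i)$.
\ENSURE $\hat\Gamma_i=\max\{1,1/s_i\}$ for $i\in\cT$.
\end{algorithmic}
\end{algorithm}

Here $A(v)$ is the weighted number of controls with $V_j\le v$, plus a margin for chance. A unit receives a large $\Gamma$-value when the treated greatly outnumber the weighted controls in its part of the ranking.

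\subsection{Theoretical guarantee}

No sampling model is needed. Let $\cF$ be generated by the training fold and by $(X_i,U_i,Y_i(0),Y_i(1))_{i\le n}$. Define $B_i$ by \eqref{eq:B} with
\[
\pi_i=\PP(T_i=1\mid\cF,T_1,\dots,T_{i-1}).
\]
For an i.i.d.\ sample, $\pi_i$ is the latent propensity of unit $i$.

\begin{theorem}[Validity]\label{thm:valid}
Let $\delta\in(0,1)$. Take $L=\log(J/\delta)$ if the $T_i$ are independent given $\cF$, and $L=\log(nJ/\delta)$ otherwise. With probability at least $1-\delta$ given $\cF$,
\begin{equation}\label{eq:G}
\sum_{i\in\cT}\phi(\hat\Gamma_i)\,\frac{1-D_i}{B_i}\ \le\ \sum_{i\in\cT}\frac{\phi(\hat\Gamma_i)}{\hat\Gamma_i}
\qquad\text{for all nondecreasing }\phi\ge0 .
\end{equation}
\end{theorem}

Let $R_\gamma=\{i\in\cT:\hat\Gamma_i\ge\gamma\}$. On the event \eqref{eq:G}, the following hold for all $\alpha>0$ and $\gamma,b\ge1$, which may therefore be chosen after seeing the data:
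\begin{align}
\#\{i\in R_\gamma: D_i=0,\ B_i\le\alpha\hat\Gamma_i\}&\le\alpha|R_\gamma|,\label{eq:c1}\\
\#\{i\in R_\gamma: D_i=0,\ B_i\le b\}&\le\sum_{i\in R_\gamma}b/\hat\Gamma_i,\label{eq:c2}\\
\#\{i\in\cT: D_i=1\text{ or }B_i>b\}&\ge\sum_{i\in\cT}(1-b/\hat\Gamma_i)_+ .\label{eq:c3}
\end{align}
Inequality \eqref{eq:c1} is \eqref{eq:informal} and follows from $\phi(t)=t\ind\{t\ge\gamma\}$. Inequality \eqref{eq:c2} follows from $\phi(t)=\ind\{t\ge\gamma\}$. For a reader who believes that no bias exceeds $b$, it bounds the false discovery proportion of $R_\gamma$ by $b/\gamma$. Taking $\gamma=b$ in \eqref{eq:c2} gives \eqref{eq:c3}.

There is no error term for estimating the propensity score. An error in $\hat o$ at $x$ changes the meaning of $B_i$ only for units with $X_i=x$. Controls are handled by exchanging the two arms.

\subsection{Sharpness}

Let $B_i^*=1/q(X_i,\pi_i^*)$. This function of the observed data is the bias of unit $i$ in the canonical population. It is both a ceiling for every valid procedure and the limit of ours.

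\begin{theorem}[Sharpness]\label{thm:sharp}
Suppose the data are i.i.d.\ from any $\Pobs$.

(i) Let $\tilde\Gamma_i\in[1,\infty)$ be the output of any procedure that satisfies \eqref{eq:G} with probability at least $1-\delta$ under i.i.d.\ sampling from every population. Then, with probability at least $1-\delta$,
\[
\sum_{i\in\cT}\frac{\tilde\Gamma_i}{B_i^*}\le|\cT|
\qquad\text{and}\qquad
\sum_{i\in\cT}(1-b/\tilde\Gamma_i)_+\le\sum_{i\in\cT}(1-b/B_i^*)_+\quad\text{for all }b\ge1 .
\]

(ii) Let $\delta\le1/3$ and $L=\log(J/\delta)$. Given the training fold, with probability at least $1-2\delta$, Algorithm~\ref{alg:main} satisfies
\[
\frac1n\sum_{i\in\cT}\Big(\frac1{\hat\Gamma_i}-\frac1{B_i^*}\Big)^2\le 8M^2\,\EE|\hat S-\pi^*|+14M\sqrt{\frac Ln}.
\]

(iii) There is a training rule, not depending on $\Pobs$, that returns an admissible score with $\EE|\hat S-\pi^*|\to0$ in probability as the training fold grows.
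\end{theorem}

The expectations in (ii) and (iii) are over a new observation. By (i) and Jensen's inequality, valid $\Gamma$-values cannot exceed the $B_i^*$ in geometric mean. By (ii) and (iii), ours converge to the $B_i^*$ without conditions of smoothness or overlap. The rule in (iii) is an existence statement. In practice one would fit a constrained classifier, whose error is controlled by \eqref{eq:pyth}.

The limit of \eqref{eq:c3} is also sharp as a count. Let $u(x)$ have odds $b\,\hat o(x)$, and split each value $\pi^*>u$ between $u$ and $1$, preserving its mean. Theorem~\ref{thm:id} then gives a compatible population in which nobody benefits and
\[
\PP(T=1,\ B>b)=\EE\frac{(\pi^*-u)_+}{1-u}=\EE\big[T(1-b/B^*)_+\big].
\]

\paragraph{A Gaussian example.}
Take no covariates, $e=1/2$, $\hat o=1$, $C=(-\infty,0]$ and $Y\mid T\sim N(\theta T,1)$ with $\theta>0$. Then $B^*=\max\{1,\exp(\theta Y-\theta^2/2)\}$. No finite level of the marginal model explains the effect away, while a Kullback--Leibler budget does so exactly when it is at least $\theta^2/2$. The smallest possible share of the treated who benefited or have bias above $b$ is
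\[
\Phi\Big(\frac\theta2-\frac{\log b}{\theta}\Big)-b\,\Phi\Big(-\frac\theta2-\frac{\log b}{\theta}\Big),
\]
which is about $19\%$ for $\theta=1$ and $b=2$.

\section{One confidence region for all sensitivity models}\label{sec:region}

A particular model may use information that \eqref{eq:G} ignores, such as lower bounds on $\pi$. To capture all of it, we build a confidence region for $\Theta$ itself.

\subsection{The procedure}

Let $\Omega$ be a countable family of continuous functions $\omega:\cX\to[0,1]$ that determines both weak convergence of probability measures and nonnegativity of finite signed measures. One may take the functions $\min\{1,j\,\mathrm{dist}(x,G^c)\}$, where $j\ge1$ and $G$ is a finite union of sets from a countable base. List the pairs $(\omega,c)\in\Omega\times(\mathbb Q\cap[0,1])$ as $(\omega_k,c_k)_{k\ge1}$, with each pair occurring infinitely often. Put
\[
\psi_c(p,d)=(1-d)(p-c)_++d\,p(1-c),\qquad
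h_k(s)=\min\{1,k(s-c_k)_+\},\qquad
\epsilon_k=\sqrt{\frac{\log(5k(k+1)/\delta)}{2n}} .
\]
Note that $\psi_c(\pi,\bar D)=\EE[(\tilde\pi-c)_+\mid X,\pi,\bar D]$. Write $\EE_n$ for the calibration average. The region $\hat\Theta$ consists of the laws $\nu$ such that, for all $k\le n$,
\begin{gather*}
|\EE_\nu[\omega_k(X)]-\EE_n[\omega_k(X)]|\le\epsilon_k,\qquad
|\EE_\nu[\omega_k(X)\pi]-\EE_n[\omega_k(X)T]|\le\epsilon_k,\\
\EE_\nu[\omega_k(X)\psi_{c_k}(\pi,\bar D)]\ge\EE_n[\omega_k(X)(T-c_k)h_k(\hat S)]-\epsilon_k .
\end{gather*}
These constraints are linear in $\nu$ and involve no propensity model.

\subsection{Theoretical guarantee}

\begin{theorem}\label{thm:region}
Suppose the data are i.i.d.\ from any $\Pobs$.

(i) For any admissible $\hat S$, we have $\Theta\subset\hat\Theta$ with probability at least $1-\delta$.

(ii) If $\EE|\hat S-\pi^*|\to0$ in probability as $n\to\infty$, then for each weakly open set $O\supset\Theta$, we have $\hat\Theta\subset O$ with probability tending to one.
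\end{theorem}

Define $\hat\kappa(\cM)$ by replacing $\Theta$ with $\hat\Theta$ in \eqref{eq:kappa}. By (i), with probability at least $1-\delta$, we have $\hat\kappa(\cM)\le\kappa(\cM)$ for \emph{all} models simultaneously. Now let $\cM$ be weakly closed and $t<\kappa(\cM)$. Applying (ii) to $O=\{\nu:\nu_{X,\pi}\notin\cM\text{ or }\nu(\bar D=1)>t\}$ shows that $\hat\kappa(\cM)\ge t$ with probability tending to one. Thus nothing is lost in the limit.

Once a known or fixed working propensity is appended to $X$, the marginal, divergence and quantile models centered at it are all closed. With continuous covariates, Rosenbaum's model and models centered at an unknown $e(\cdot)$ need not be closed. For these, $\hat\kappa$ remains valid and asymptotically reaches at least the sharp bound for the closure.

\section{Discussion}

For individual effects, the analyst need not choose a sensitivity model. The canonical propensity carries all that the data say about the trade-off between confounding and benefit, and the choice of a model can be left to the reader.

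The results have limits. The guarantee \eqref{eq:G} concerns the units above each threshold and is not conditional on a given unit. The bias $B_i$ includes the error of the working propensity at $X_i$. Theorem~\ref{thm:region} gives no rate, and we have not studied either procedure numerically. Models that also restrict how $U$ affects the outcome can give stronger conclusions, and we do not characterize them. Hypotheses that involve three or more treatments jointly remain open.

\appendix
\section{Technical proofs}\label{app:proofs}

Let $\cZ=\cX\times\RR^d$ and $\mu_t=\PP((X,Y)\in\cdot\,,\,T=t)$. The relation
\[
R=\{((x,y_1),(x,y_0)):y_1-y_0\in C(x)\}\subset\cZ\times\cZ
\]
is closed. We use two published results.

\paragraph{Kellerer's theorem} \citep[see][Proposition 2.1]{kellerer1984,bgms2009}. Let $E\subset\cZ\times\cZ$ be Borel. Suppose no nonzero measure concentrated on $E$ has marginals bounded by $\mu_1$ and $\mu_0$. Then $E\subset(N_1\times\cZ)\cup(\cZ\times N_0)$ for Borel sets with $\mu_1(N_1)=\mu_0(N_0)=0$.

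\paragraph{Strassen's theorem} \citep{strassen1965}, in the conditional form of \citet{leskela2017}. If $\pi\cx\pi'$, the laws of $(X,\pi)$ and $(X,\pi')$ have a coupling with common $X$ in which $\EE[\pi'\mid X,\pi]=\pi$.

\subsection{Proof of Proposition~\ref{prop:canon}}

\paragraph{Step 1: a variational problem.}
Consider the measures $m$ on $R$ whose marginals satisfy $m_1\le\mu_1$ and $m_0\le\mu_0$. Write $m_1=(1-f)\mu_1$ and $m_0=g\mu_0$, with $f,g$ Borel and $[0,1]$-valued. Minimize
\[
\int f^2\ud\mu_1+\int g^2\ud\mu_0 .
\]
A minimizing sequence is tight because its marginals are dominated. Along a subsequence, $m$ converges weakly to a measure on the closed set $R$, and $f,g$ converge weakly in $L^2(\mu_1)$ and $L^2(\mu_0)$. Testing against bounded continuous functions shows that the marginal identities pass to the limit. Norms are weakly lower semicontinuous, so a minimizer $(m,f,g)$ exists.

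\paragraph{Step 2: optimality conditions.}
Let $m'$ be a measure on $R$ whose marginals have densities at most one with respect to $\mu_1$ and $\mu_0$. Replacing $m$ by $m\pm\varepsilon m'$ changes the objective by
\[
\pm2\varepsilon\int\big(g(z_0)-f(z_1)\big)\ud m'+O(\varepsilon^2).
\]
We may subtract a small multiple of the restriction of $m$ to $\{f(z_1)<g(z_0)\}$, so this set is $m$-null. If $m'$ is concentrated on $R\cap\{f(z_1)\ge g(z_0)+\eta\}$ with $\eta>0$, then $m+\varepsilon m'$ is feasible for $\varepsilon\le\eta$, since $f\ge\eta$ and $g\le1-\eta$ there. Hence every such $m'$ is zero.

It follows that $E=R\cap\{f(z_1)>g(z_0)\}$ satisfies the hypothesis of Kellerer's theorem. Redefine $f=0$ on $N_1$ and $g=1$ on $N_0$. Now \eqref{eq:adm} holds everywhere, and $f(z_1)=g(z_0)$ for $m$-almost all pairs. Let $\pi^*$ be the score given by $(f,g)$.

\paragraph{Step 3: the population.}
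Let $\pi$ be the common value of $f(z_1)$ and $g(z_0)$ under $m$. The marginal identities give $0<\pi<1$ almost everywhere. Form a population from three parts:
\begin{itemize}
\item pairs of potential outcomes from the measure $m/(\pi(1-\pi))$, with propensity $\pi$;
\item $(X,Y(1))$ from $\mu_1$ restricted to $\{f=1\}$, with $\tau=\tau_0(X)$ and $\pi=1$;
\item $(X,Y(0))$ from $\mu_0$ restricted to $\{g=0\}$, with $\tau=\tau_0(X)$ and $\pi=0$.
\end{itemize}
Set $U=\pi$ and draw $T$ as Bernoulli$(\pi)$. The first part contributes $\ind\{f<1\}\mu_1$ to the treated and $\ind\{g>0\}\mu_0$ to the controls. So the total mass is one, the population is compatible, $D=0$, and $\pi=\pi^*$ almost surely.

In this population $\EE[T\mid X,\pi^*]=\pi^*$, so $\EE[(T-\pi^*)\pi^*]=0$. For an admissible score $S$ given by $(f',g')$,
\[
\EE[(T-\pi^*)S]=\EE\big[\pi(1-\pi)\{f'(X,Y(1))-g'(X,Y(0))\}\big]\le0 .
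\]
Expanding $\EE(T-S)^2$ around $\pi^*$ gives \eqref{eq:pyth}. These statements involve only $\Pobs$, so they hold in every compatible population. \qed

\subsection{Proof of Theorem~\ref{thm:id}}

\begin{lemma}\label{lem:key}
For any compatible population, flag $\bar D$, admissible score $S$, $c\in[0,1]$ and nondecreasing $h:[0,1]\to[0,1]$,
\[
\EE[(T-c)h(S)\mid X]\le\EE[\psi_c(\pi,\bar D)\mid X].
\]
\end{lemma}

\begin{proof}
Given $(X,U,Y(0),Y(1))$, the mean of $(T-c)h(S)$ is
\[
\pi(1-c)\,h(f(X,Y(1)))-(1-\pi)c\,h(g(X,Y(0))).
\]
This is at most $\pi(1-c)$. If $\bar D=0$, then \eqref{eq:adm} bounds it by $(\pi-c)\,h(g(X,Y(0)))\le(\pi-c)_+$.
\end{proof}

\paragraph{Necessity.}
Apply the lemma with $S=\pi^*$ and $h(s)=\ind\{s>c\}$. Since $\EE[T\mid X,\pi^*]=\pi^*$, we obtain
\[
\EE[(\pi^*-c)_+\mid X]\le\EE[(\tilde\pi-c)_+\mid X].
\]
This holds almost surely for all rational $c$, hence for all $c$ by continuity. Both variables have conditional mean $e(X)$, which proves \eqref{eq:master}.

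\paragraph{Sufficiency.}
Let $\nu$ satisfy the conditions. Let $\nu_0$ and $\nu_1$ be the measures of $(X,\pi)$ on $\{\bar D=0\}$ and $\{\bar D=1\}$. Put $\alpha_1(\mathrm dx)=\int p\,\nu_1(\mathrm dx,\mathrm dp)$ and $\alpha_0(\mathrm dx)=\int(1-p)\,\nu_1(\mathrm dx,\mathrm dp)$. The law of $(X,\tilde\pi)$ is
\[
\rho=\nu_0+\alpha_1\otimes\delta_1+\alpha_0\otimes\delta_0 .
\]
Start from the canonical population, and call its latent propensity $\pi^\circ$. By Strassen's theorem, we can draw $\pi'$ given $(X,\pi^\circ)$, independently of the potential outcomes, so that $(X,\pi')\sim\rho$ and $\EE[\pi'\mid X,\pi^\circ]=\pi^\circ$. Assign treatment afresh with probability $\pi'$. The observed law is unchanged, and still nobody benefits.

Next mark each unit with probability $\{\mathrm d(\rho-\nu_0)/\mathrm d\rho\}(X,\pi')$. The unmarked units have $(X,\pi')$ distributed as $\nu_0$. Keep them, with $\pi=\pi'$ and $\bar D=0$. The marked units are treated deterministically, and they contribute $\alpha_t(\mathrm dx)K_t(x,\mathrm dy)$ to $\mu_t$ for some probability kernels $K_0,K_1$. Replace them by units with
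\[
(X,\pi)\sim\nu_1,\qquad \bar D=1,\qquad Y(1)\sim K_1(X,\cdot),\qquad Y(0)\sim K_0(X,\cdot),
\]
where the outcomes are drawn independently given $(X,\pi)$ and $T$ is Bernoulli$(\pi)$. By the definition of $\alpha_t$, these units make the same contributions. With $U=(\pi,\bar D)$, the result is a compatible population with a flag, and $(X,\pi,\bar D)\sim\nu$. \qed

\subsection{Proof of Corollary~\ref{cor:models}}

Part (i) follows from Proposition~\ref{prop:canon} and from \eqref{eq:master} with $\bar D=0$. For (ii), we work given $X=x$.

\paragraph{Lower bound.}
Let $k_1=\EE[\bar D\pi]$ and $k_0=\EE[\bar D(1-\pi)]$. If $\pi\in[l,u]$, then $\tilde\pi\in[l,u]$ apart from atoms $k_1$ at $1$ and $k_0$ at $0$. Applying \eqref{eq:master} to $(p-u)_+$ and $(l-p)_+$ gives $k_1\ge a_1$ and $k_0\ge a_0$. Also $k_1\le u(k_1+k_0)$ and $k_0\le(1-l)(k_1+k_0)$. Hence $\EE\bar D=k_1+k_0\ge k(x;l,u)$.

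\paragraph{Attainment.}
Let $o_l,o_u$ be the odds of $l,u$. The pairs $(\int p\ud\sigma,\int(1-p)\ud\sigma)$, over finite measures $\sigma$ on $\{l,u\}$, form the cone
\[
\cK=\{(s_1,s_0):s_0\ge0,\ o_ls_0\le s_1\le o_us_0\}.
\]
Split each value of $\pi^*$ between its two neighbors in $\{0,l,u,1\}$, preserving its mean. This sends mass $a_1$ to $1$ and $a_0$ to $0$, so $(e-a_1,1-e-a_0)\in\cK$.

Put $k_1=\max\{a_1,o_la_0\}$ and $k_0=\max\{a_0,a_1/o_u\}$. Then $(k_1,k_0)\in\cK$ and $k_1+k_0=k(x;l,u)$. We claim that $(e-k_1,1-e-k_0)\in\cK$. This is clear if $(k_1,k_0)=(a_1,a_0)$. If $a_1<o_la_0$, then $(k_1,k_0)=(o_la_0,a_0)$. The upper inequality of the cone is then inherited, and the lower one reads $e\ge o_l(1-e)$, which holds. The case $a_1>o_ua_0$ is symmetric.

Place the flagged and unflagged units on $\{l,u\}$ according to these two points of $\cK$. Then $\tilde\pi$ has mean $e$, and $c\mapsto\EE(\tilde\pi-c)_+$ is linear between the points $0,l,u,1$. At these points it dominates the convex function $c\mapsto\EE(\pi^*-c)_+$, because $k_1\ge a_1$ and $k_0\ge a_0$. So it dominates everywhere, and Theorem~\ref{thm:id} applies.

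Rosenbaum's model says that, for each $x$, $\pi$ lies in some such interval with odds ratio $\Gamma$. These intervals form a compact set on which $k$ is continuous, so a minimizer can be chosen measurably in $x$. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}

If $\cH$ has the stated form, the canonical population is least confounded by Theorem~\ref{thm:id}. Conversely, suppose a least confounded explanation always exists.

\paragraph{Step 1: a law with two separate repairs lies in $\cH$.}
Let $\sigma=\sigma_0+\sigma_1+\sigma_2$ be a probability measure written as a sum of nonnegative measures. Suppose that for $j=1,2$ there is a measure $\sigma_j'$ with the mass of $\sigma_j$ such that $\sigma-\sigma_j+\sigma_j'\in\cH$. We claim that $\sigma\in\cH$.

Let $X=(I,W)$ with $\PP(I=j,W\in\cdot)=\sigma_j$. Let $T$ be a fair coin independent of $X$, and let $Y=TW$. For $j=1,2$, define an explanation as follows. Units with $I\ne j$ have $\pi=1/2$, $Y(0)=0$ and $Y(1)=W$. Units with $I=j$ have $\pi=T$, and their unobserved outcome is chosen so that their effects are distributed as $\sigma_j'$.

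A least confounded explanation lies below both of these, so it has $\pi=1/2$ on $\{I\ne1\}\cup\{I\ne2\}$, that is, everywhere. Compatibility then forces $Y(0)=0$ and $Y(1)=W$. Its effects have law $\sigma$, which proves the claim.

\paragraph{Step 2: $\cH$ is convex.}
For $\lambda,\lambda'\in\cH$, the mixture $\theta\lambda+(1-\theta)\lambda'$ is repaired by replacing $\theta\lambda$ with $\theta\lambda'$. It is also repaired by replacing $(1-\theta)\lambda'$ with $(1-\theta)\lambda$.

\paragraph{Step 3: $\cH$ is closed under conditioning.}
Let $\lambda\in\cH$, and let $\lambda'$ be a probability measure with $\lambda'\le K\lambda$ for some finite $K$. Put $\rho_t=(1-t)\lambda+t\lambda'$. Since $\cH$ is closed, there is a largest $t_0\in[0,1]$ with $\rho_{t_0}\in\cH$. Suppose $t_0<1$, and choose $\varepsilon>0$ so that $t=t_0+\varepsilon$ satisfies $1-t\ge2K\varepsilon$. Then $\rho_t\ge2\varepsilon\lambda'$. Step 1 with $\sigma_1=\sigma_2=\varepsilon\lambda'$ and $\sigma_1'=\sigma_2'=\varepsilon\lambda$ gives $\rho_t\in\cH$, a contradiction. Hence $\lambda'\in\cH$.

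\paragraph{Conclusion.}
The set $C=\{w:\delta_w\in\cH\}$ is closed. Conditioning on shrinking balls shows that it contains the support of every $\lambda\in\cH$. Since $\cH$ is convex and closed, it contains every law on $C$. \qed

\subsection{Proof of Theorem~\ref{thm:valid}}

Condition on $\cF$. Put $o_i=\hat o(X_i)$ and $r_i=(1-D_i)/B_i\in[0,1]$. Then $r_i$ is determined by $T_1,\dots,T_{i-1}$, and $\pi_ir_i\le(1-\pi_i)o_i$. For $\lambda\in\Lambda$, the positive variables
\[
\xi_i=(1+\lambda r_i)^{T_i}(1-\lambda o_i)^{1-T_i}
\]
therefore satisfy $\EE[\xi_i\mid T_1,\dots,T_{i-1}]=1+\lambda\{\pi_ir_i-(1-\pi_i)o_i\}\le1$.

Let $(f,g)$ define $\hat S$. The numbers $V_i^0=q(X_i,g(X_i,Y_i(0)))$ are fixed given $\cF$. Set
\[
Z_\lambda(v)=\prod_{i:\,V_i^0\le v}\xi_i .
\]
If the treatments are independent, reveal them in increasing order of $V_i^0$. Ville's inequality gives $\PP(\sup_vZ_\lambda(v)\ge e^L)\le e^{-L}$. In general there are at most $n$ distinct nonempty products, each with mean at most one, so this probability is at most $ne^{-L}$. In both cases, with probability at least $1-\delta$, we have $Z_\lambda(v)<e^L$ for all $\lambda\in\Lambda$ and all $v$. We work on this event.

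A control has $V_i=V_i^0$. A treated unit with $r_i>0$ has $D_i=0$, so $V_i^0\le V_i$ by \eqref{eq:adm} and because $q(x,\cdot)$ is nonincreasing. Since $\log(1+\lambda r_i)\ge r_i\log(1+\lambda)\ge0$,
\[
L>\log Z_\lambda(v)\ge\log(1+\lambda)\sum_{i\in\cT:\,V_i\le v}r_i+\sum_{j\notin\cT:\,V_j\le v}\log(1-\lambda o_j).
\]
Therefore
\begin{equation}\label{eq:band}
\sum_{i\in\cT:\,V_i\le v}r_i\le A(v)\qquad\text{for all }v .
\end{equation}

The value of the minorant at $N(v)$ is $\sum_{i\in\cT:V_i\le v}s_i$. A nonempty set of the form $\{i:s_i\le t\}$ equals $\{i\in\cT:V_i\le v\}$ for a treated value $v$ such that $N(v)$ is a kink or the right endpoint. There the minorant equals $A(v)$. So for $\gamma>1$, \eqref{eq:band} gives
\[
\sum_{i\in R_\gamma}r_i\le\sum_{i\in R_\gamma}s_i=\sum_{i\in R_\gamma}1/\hat\Gamma_i .
\]
Units with $\hat\Gamma_i=1$ satisfy $r_i\le1/\hat\Gamma_i$, so the outer inequality also holds for $\gamma=1$. On the finitely many values $\hat\Gamma_i$, any nondecreasing $\phi\ge0$ is a nonnegative combination of the functions $\ind\{\cdot\ge\gamma\}$. This proves \eqref{eq:G}. \qed

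\subsection{Proof of Theorem~\ref{thm:sharp}}

The events in (i) and (ii) depend on the population only through the observed data. We may therefore assume that the data come from the canonical population, where $D_i=0$ and $B_i=B_i^*$.

\paragraph{Part (i).}
Taking $\phi(t)=t$ in \eqref{eq:G} gives the first inequality. Taking $\phi(t)=\ind\{t\ge b\}$ gives
\[
\sum_{i\in\cT}(1-b/\tilde\Gamma_i)_+\le\sum_{i\in\cT:\,\tilde\Gamma_i\ge b}(1-b/B_i^*)\le\sum_{i\in\cT}(1-b/B_i^*)_+ .
\]

\paragraph{Part (ii).}
Write $\hat q_i=1/\hat\Gamma_i=\min\{1,s_i\}$ and $q_i^*=1/B_i^*$. With $\phi(t)=1-1/t$, Theorem~\ref{thm:valid} gives $\sum_{\cT}(1-\hat q_i)^2\le\sum_{\cT}(1-\hat q_i)(1-q_i^*)$ with probability at least $1-\delta$. Hence
\begin{equation}\label{eq:s1}
\sum_{i\in\cT}(\hat q_i-q_i^*)^2\le\sum_{i\in\cT}(1-q_i^*)^2-\sum_{i\in\cT}(1-\hat q_i)^2 .
\end{equation}

We now bound the last sum from below. We have $L\ge1$, and the claim is trivial if $L>n$. Otherwise choose $\lambda\in\Lambda$ with $\frac12\sqrt{L/n}\le\lambda M\le\sqrt{L/n}$. Use $-\log(1-x)\le x+x^2$ for $0\le x\le1/2$, together with $1/\log(1+\lambda)\le(1+\lambda)/\lambda$ and $\lambda\le\lambda M\le1/2$. These give
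\[
A(c)-\sum_{j\notin\cT}o_j\ind\{V_j\le c\}\le\frac52\lambda M^2n+\frac{3L}{2\lambda}\le\frac{11}2M\sqrt{nL}.
\]
Since $A$ is positive and nondecreasing, the minorant at $N(c)$ is at most $A(c)$. So for $c\in[0,1]$,
\[
\sum_{i\in\cT}(c-\hat q_i)_+\ge\sum_{i\in\cT:\,V_i\le c}(c-s_i)\ge cN(c)-A(c).
\]
Integrating over $c\in[0,1]$ and doubling yields
\begin{equation}\label{eq:s2}
\sum_{i\in\cT}(1-\hat q_i)^2\ge\sum_{i=1}^n\big\{T_i(1-V_i^2)-2(1-T_i)o_i(1-V_i)\big\}-11M\sqrt{nL}.
\end{equation}
By \eqref{eq:s1} and \eqref{eq:s2}, the quantity to be bounded is at most $\EE_nW(V)+11M\sqrt{L/n}$, where
\[
W(v)=T\{(1-q^*)^2-1+v^2\}+2(1-T)\,\hat o(X)(1-v)\in[-1,2M].
\]
Hoeffding's inequality gives $\EE_nW(V)\le\EE W(V)+3M\sqrt{L/n}$ with probability at least $1-\delta$.

It remains to bound $\EE W(V)$. We have $W(q^*)=2(1-q^*)\{(1-T)\hat o(X)-Tq^*\}$. This has mean zero, because $\EE[T\mid X,\pi^*]=\pi^*$ and $\pi^*q^*=(1-\pi^*)\hat o(X)$ whenever $q^*<1$. The function $W$ is $2M$-Lipschitz on $[0,1]$, and $q(x,\cdot)$ has Lipschitz constant $(1+\hat o(x))^2/\hat o(x)\le4M$. Hence $\EE W(V)\le8M^2\,\EE|\hat S-\pi^*|$.

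\paragraph{Part (iii).}
Fix a countable base of $\cZ$. Consider the pairs $(G,H)$ of finite unions of basic open sets with $(G\times H)\cap R=\varnothing$. Each gives an admissible pair $(\ind_G,\ind_{H^c})$. Finite averages of these form a countable family $\mathcal S$ of admissible scores.

We show that $\mathcal S$ approximates the risk $\EE(T-\pi^*)^2=\int(1-f)^2\ud\mu_1+\int g^2\ud\mu_0$, where $(f,g)$ defines $\pi^*$. Fix an integer $\ell$ and $\varepsilon>0$. For $j\le\ell$, choose compact sets $K_j\subset\{f\ge j/\ell\}$ and $K_j'\subset\{g<j/\ell\}$ that miss at most $\varepsilon$ of the $\mu_1$-mass and $\mu_0$-mass of these sets. By \eqref{eq:adm}, $K_j\times K_j'$ is disjoint from the closed set $R$. By compactness, it is contained in $G_j\times H_j$ for a pair as above.

Put $f'=\ell^{-1}\sum_j\ind_{G_j}$ and $g'=\ell^{-1}\sum_j\ind_{H_j^c}$. Then $f'\ge f-1/\ell$ and $g'\le g$, each outside a set of mass at most $\ell\varepsilon$. The excess risk is thus at most $2/\ell+2\ell\varepsilon$, which can be made arbitrarily small.

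Given $m$ training points, minimize the empirical squared error over the first $m$ members of $\mathcal S$. By Hoeffding's inequality and a union bound, the excess risk tends to zero in probability. The claim follows from \eqref{eq:pyth}. \qed

\subsection{Proof of Theorem~\ref{thm:region}}

\paragraph{Part (i).}
Condition on the training fold. By Lemma~\ref{lem:key}, every $\nu\in\Theta$ satisfies the constraints with $\EE_n$ replaced by $\EE$ and $\epsilon_k$ by zero. For each $k$ there are five one-sided deviations to control. Each concerns a variable whose range has length at most one, and none depends on $\nu$. Hoeffding's inequality bounds the total failure probability by $\sum_k\delta/(k(k+1))\le\delta$.

\paragraph{Part (ii).}
Let $\Theta_j$ be the set of laws $\nu$ such that, for all $k\le j$,
\begin{gather*}
|\EE_\nu\omega_k-\EE\omega_k|\le1/j,\qquad|\EE_\nu[\omega_k\pi]-\EE[\omega_kT]|\le1/j,\\
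\EE_\nu[\omega_k\psi_{c_k}]\ge\EE[\omega_k(\pi^*-c_k)h_k(\pi^*)]-1/j .
\end{gather*}
Fix $j$. For $k\le j$, we have $\epsilon_k\to0$, the function $h_k$ is Lipschitz, and $\EE[T\mid X,\pi^*]=\pi^*$. So $\hat\Theta\subset\Theta_j$ on events with probability tending to one. It suffices to show that $\Theta_j\subset O$ for some $j$.

If not, choose $\nu_j\in\Theta_j\setminus O$ for every $j$. The $X$-marginals of the $\nu_j$ converge weakly to that of $\Pobs$, so the sequence is tight. Let $\nu$ be a weak limit point. It lies outside $O$, since $O$ is open. All integrands are bounded and continuous, so $\nu$ satisfies the displayed constraints for every $k$ with $1/j$ replaced by zero.

Now $(p-c_k)h_k(p)\ge(p-c_k)_+-1/k$, and each pair $(\omega,c)$ occurs for infinitely many $k$. Hence
\[
\EE_\nu[\omega\psi_c]\ge\EE[\omega(\pi^*-c)_+]\quad\text{and}\quad\EE_\nu[\omega\pi]=\EE[\omega T]
\]
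for all $\omega\in\Omega$ and all rational $c\in[0,1]$. Since $\Omega$ determines nonnegativity of signed measures, the same relations hold conditionally on $X$. This is \eqref{eq:master}. By Theorem~\ref{thm:id}, $\nu\in\Theta\subset O$, a contradiction. \qed

\end{document}
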